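# A Nyquist threshold for Lévy-driven moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the Lévy noise driving a stationary moving average on $\mathbb R^d$ can be reconstructed from the moving average. Linear reconstruction requires the Fourier transform of the kernel to be non-zero almost everywhere. For jump noise, we show that the answer depends on two numbers: the measure $\theta$ of the set where this transform is non-zero, and the mean number $\kappa$ of continuous parameters of the noise per unit volume. The noise is a function of the moving average if $\kappa<\theta$. For band-limited kernels, it is not if $\kappa>\theta$. The result holds in every dimension and for spectra of arbitrary shape. An application to quasi Ornstein–Uhlenbeck processes is given.

## 1. Introduction

This paper asks when a moving average
$$X(y)=\int_{\mathbb R^d}\psi(y-x)\,\Lambda(\mathrm dx)$$
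determines the Lévy basis $\Lambda$ that drives it. Barndorff-Nielsen and Basse-O'Connor [2] obtained such representations for stationary solutions of Langevin equations, as explicit counterparts of the Wold–Karhunen decomposition [8]. In that decomposition the noise is constructed from the process. A prescribed noise need not be a function of the process, and when it is, $X$ is called invertible.

By Wiener's theorem, a square-integrable $\Lambda$ can be recovered by linear operations if and only if $\hat\psi\neq0$ almost everywhere. For Gaussian noise, non-linear operations add nothing. Sauri [13] gave sufficient conditions for the recovery of more general Lévy processes, also based on linear approximation. If $\hat\psi$ vanishes on a set of positive measure, as in any model with a frequency cut-off, part of the spectrum of the noise is erased and linear methods fail.

We show that jump noise can survive this erasure, and we locate the threshold. Each jump has $d$ position coordinates, and one more parameter if its size is continuously distributed. Let $\kappa$ be the mean number of these parameters per unit volume. Then the threshold is $\kappa=|\{\hat\psi\ne0\}|$.

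For known positions, density conditions of this form go back to Landau [9]. For unknown positions, Vetterli, Marziliano and Blu [16] introduced the rate of innovation and reconstructed periodic and finite spike trains on the line. Donoho [6] treated spikes on a lattice, and Candès and Fernandez-Granda [4] treated well-separated spikes. Wu and Verdú [17] found the corresponding threshold for independent sequences when the linear measurements may be chosen freely. In our problem the measurements are prescribed, and the infinitely many jumps come arbitrarily close to each other. To our knowledge, the sharp threshold for a general spectrum is new in every dimension.

The proof is modeled on the theory of secant varieties, which treats the analogous problem for finitely many points; see Alexander and Hirschowitz [1], Chiantini and Ciliberto [5] and Massarenti and Mella [11]. From that theory we take the plan of first recovering a tangent space and then reading the points from it. The usual tool, Terracini's lemma, is not available in infinite volume. We replace it by an argument based on the formula of Guo, Shamai and Verdú [7] and on the relation between estimation error and information dimension in Wu and Verdú [18].

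The paper is organized as follows. Section 2 states the main theorem and its application to Langevin equations. Section 3 studies band-limited functions with prescribed derivatives at Poisson points. Section 4 uses these results to prove the theorem. The Appendix contains three auxiliary lemmas.

## 2. Moving averages and invertibility

Let $\Pi$ be a Poisson process on $\mathbb R^d\times(\mathbb R\setminus\{0\})$ with intensity $\mathrm dx\,\nu(\mathrm da)$, where $0<\int a^2\,\nu(\mathrm da)<\infty$. Its points are written $p=(x_p,a_p)$. The associated centered Lévy basis is
$$\Lambda(g)=\int a\,g(x)\,\big(\Pi(\mathrm dx,\mathrm da)-\mathrm dx\,\nu(\mathrm da)\big),\qquad g\in L^2(\mathbb R^d).$$
We assume that $\nu=\nu_0+\nu_1$, where $\nu_0$ is purely atomic and $\nu_1$ has a continuous density on $\mathbb R\setminus\{0\}$. Put
$$\rho=\nu(\mathbb R),\qquad \kappa=d\rho+\nu_1(\mathbb R)\in(0,\infty].$$
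For a real, non-zero $\psi\in L^2(\mathbb R^d)$, with $\hat\psi(\omega)=\int \mathrm e^{-2\pi\mathrm i\omega\cdot x}\psi(x)\,\mathrm dx$, let
$$X(y)=\Lambda(\psi(y-\cdot)),\qquad \Sigma=\{\hat\psi\neq0\},\qquad\theta=|\Sigma|.\tag{2.1}$$
All $\sigma$-fields are completed. We call $X$ *invertible* if $\Pi$ is $\sigma(X)$-measurable.

### 2.1. The threshold

**Theorem 2.1.** *Let $X$ be given by (2.1).*

(i) *If $\kappa<\theta$, then $X$ is invertible.*

(ii) *If $\kappa>\theta$ and $\Sigma$ is bounded, then $X$ is not invertible.*

For example, let $d=1$ and $\Sigma=[-\Omega,\Omega]$. The critical intensity is $\rho=2\Omega$ for jumps of size $1$, and also for jumps of size $\pm1$. It is $\rho=\Omega$ for Gaussian jump sizes. Gamma and normal inverse Gaussian noises are never recoverable through such a kernel.

**Remark 2.2.** The theorem leaves open the critical case $\kappa=\theta$, and the case of an unbounded $\Sigma$ with $\kappa\ge\theta$. Lévy measures with a singular continuous part are not treated. Part (i) gives a measurable inverse, not an efficient algorithm.

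Now let $d=1$ and let $Z$ be the Lévy process induced by $\Lambda$. Suppose that $f(t-\cdot)-f(-\cdot)\in L^2$ for all $t$, and set $N_t=\int(f(t-s)-f(-s))\,\mathrm dZ_s$. By [2], Theorem 2.1 and Proposition 4.2, the quasi Ornstein–Uhlenbeck process $X$ solving $\mathrm dX_t=-\lambda X_t\,\mathrm dt+\mathrm dN_t$ is a moving average with the square-integrable kernel
$$\psi_f(t)=f(t)-\lambda \mathrm e^{-\lambda t}\int_{-\infty}^t\mathrm e^{\lambda s}f(s)\,\mathrm ds .$$

**Corollary 2.3.** *Let $\Sigma=\{\hat\psi_f\ne0\}$ and assume that $\kappa<|\Sigma|$. Then $X$ determines $Z$. If, moreover, $\mathbb R\setminus\Sigma$ has positive measure, then for every $t$ the past $(X_s)_{s\le t}$ determines the entire path of $Z$.*

*Proof.* The first claim is Theorem 2.1(i). In the second case, the spectral density of $X$ vanishes on a set of positive measure. By Karhunen's theorem ([2], Theorem 4.1), every $X_u$ then lies in the closed linear span of $(X_s)_{s\le t}$. ∎

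### 2.2. Reductions and notation

Let $\mathcal H$ be the space of real $L^2$ functions with spectrum in $\Sigma$. By Wiener's theorem, $\mathcal H$ is the closed span of the functions $\psi(y-\cdot)$. Hence $\sigma(X)=\sigma(\Lambda(g):g\in\mathcal H)$. In proving (i) we may therefore replace $\Sigma$ by a bounded symmetric subset of measure larger than $\kappa$.

Invertibility for $\nu$ implies invertibility for any $\nu'\le\nu$. Indeed, write $\Pi=\Pi'+\Pi''$ with independent terms, and $X=X'+X''$ accordingly. If $\Pi$ is a function of $X$, then $\Pi'$ is a function of $(X',\Pi'')$, and by independence a function of $X'$.

Call $\nu$ *regular* if it has compact support in $\mathbb R\setminus\{0\}$, finitely many atoms, and a density that is a step function on finitely many dyadic intervals. In proving (ii) we may replace $\nu$ by a regular minorant that still has $\kappa>\theta$.

From now on, $\Sigma$ is bounded and $\rho<\infty$. Let $k$ be the inverse Fourier transform of $1_\Sigma$ and put $k_x=k(\cdot-x)$. Then $\langle k_x,g\rangle=g(x)$ for $g\in\mathcal H$, and $\|k_x\|^2=\theta$. Define $\tau_x^\alpha\in\mathcal H$ by
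$$\langle\tau^\alpha_x,g\rangle=\partial^\alpha g(x),\qquad g\in\mathcal H,$$
and write $\tau_x=\tau_x^{e_1}$. The map $x\mapsto k_x$ is analytic, and its directional derivatives of order $j$ have norm at most $C^{j+1}$. Constants $C,c$ may change from line to line, and $B_1=[0,1)^d$.

We use three facts about a Poisson process with intensity $\mu$; see Last and Penrose [10], Chapters 4, 18 and 19.

- The Mecke formula: the expectation of $\sum F(\Pi\setminus\{p_1,\dots,p_m\},p_1,\dots,p_m)$, summed over distinct points of $\Pi$, is $\int \mathrm E[F(\Pi,p_1,\dots,p_m)]\,\mathrm d\mu^{m}$.
- The Poincaré inequality: $\operatorname{Var}F\le\int\mathrm E[(F(\Pi\cup p)-F(\Pi))^2]\,\mu(\mathrm dp)$.
- The Margulis–Russo formula: if $F$ is bounded and the intensity is $\mu+v\mu'$ with $\mu'$ finite, then $\frac{\mathrm d}{\mathrm dv}\mathrm E[F]=\int\mathrm E[F(\Pi\cup p)-F(\Pi)]\,\mu'(\mathrm dp)$.

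## 3. Band-limited functions at Poisson points

Let $\mathcal A(a)=\{e_1,\dots,e_d\}$ if $a$ is an atom of $\nu$, and $\mathcal A(a)=\{0,e_1,\dots,e_d\}$ otherwise. Thus $\int|\mathcal A(a)|\,\nu(\mathrm da)=\kappa$. Put
$$L_p=\operatorname{span}\{\tau_{x_p}^\alpha:\alpha\in\mathcal A(a_p)\},\qquad T=T(\Pi)=\overline{\operatorname{span}}\{L_p:p\in\Pi\},\qquad \mathcal N=T^\perp .$$
The space $L_p$ consists of the infinitesimal changes of $a_pk_{x_p}$ when the continuous parameters of $p$ vary. So $T$ plays the role of a tangent space and $\mathcal N$ that of a normal space.

Consider the closed quadratic form
$$\mathfrak s(g)=\sum_{p\in\Pi}\sum_{\alpha\in\mathcal A(a_p)}(\partial^\alpha g(x_p))^2 .$$
It is almost surely densely defined in $\mathcal H$, since $\mathrm E[\mathfrak s(g)]\le C\|g\|^2$. Let $S$ be the associated self-adjoint operator, whose kernel is $\mathcal N$. Set
$$Q_\varepsilon=\varepsilon(\varepsilon+S)^{-1},\qquad Q_0=P_{\mathcal N},\qquad q(\varepsilon)=\mathrm E\langle k,Q_\varepsilon k\rangle .$$
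Then $Q_\varepsilon\downarrow Q_0$ as $\varepsilon\downarrow0$. For $\varepsilon>0$, the operator $Q_\varepsilon$ decreases when points are added. It is strongly continuous along increasing sequences of configurations, by the monotone convergence theorem for forms (Simon [15]).

Let $A$ be the operator with columns $\tau_x^\alpha$, $\alpha\in\mathcal A(a)$. The resolvent identity gives
$$Q_\varepsilon(\Pi\cup(x,a))=Q_\varepsilon-Q_\varepsilon A(\varepsilon+J)^{-1}A^*Q_\varepsilon,\qquad J=A^*Q_\varepsilon A.\tag{3.1}$$

### 3.1. The size of the normal space

Call a closed subspace $\mathcal M\subset\mathcal H$ *thick* if
$$\liminf_{R\to\infty}R^{-d}\int_{|y|\le R}\|P_{\mathcal M}k_y\|^2\,\mathrm dy>0 .$$
By Lemma A.1, the derivatives at generic points are linearly independent functionals on a thick space.

**Proposition 3.1.** *We have $q(0)=(\theta-\kappa)^+$. If $\kappa<\theta$, then $\mathcal N$ is almost surely thick. The same holds with $\mathcal A(a)$ replaced by $\{0\}$ and $\kappa$ by $\rho$.*

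In particular, $\mathcal H$ contains a non-zero function vanishing at all Poisson positions exactly when $\rho<\theta$. For intervals, compare Seip and Ulanovskii [14].

*Proof of Proposition 3.1.* Since $k$ is almost surely in the domain of $\mathfrak s$,
$$\langle k,(1-Q_\varepsilon)k\rangle=\varepsilon^{-1}\mathfrak s(k,Q_\varepsilon k)=\varepsilon^{-1}\sum_{p,\alpha}\tau^\alpha_{x_p}(0)\,(Q_\varepsilon\tau^\alpha_{x_p})(0).$$
Take expectations, apply the Mecke formula and move the added point to the origin. The integral over its position becomes an inner product in $\mathcal H$, and converges absolutely by the Cauchy–Schwarz inequality. Using (3.1), we obtain an identity of Marchenko–Pastur type:
$$\theta-q(\varepsilon)=\int \mathrm E\big[\operatorname{tr}\,J(\varepsilon+J)^{-1}\big]\,\nu(\mathrm da),\tag{3.2}$$
where $J$ is the matrix in (3.1) at $(0,a)$. The trace is at most $|\mathcal A(a)|$, so $q(0)\ge\theta-\kappa$.

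Suppose that $q(0)>0$. By the ergodic theorem, $\mathcal N$ is almost surely thick. Lemma A.1 and stationarity show that $A^*Q_0A$ is almost surely invertible. Since $J\ge A^*Q_0A$, the trace in (3.2) tends to $|\mathcal A(a)|$ as $\varepsilon\to0$. Thus $q(0)=\theta-\kappa$. These two facts give the claim, and the argument is unchanged for $\mathcal A(a)=\{0\}$. ∎

### 3.2. Reading the points from the tangent space

The next result is an infinite-volume version of the trisecant lemma.

**Proposition 3.2.** *If $\kappa<\theta$, then almost surely $\{y:\tau_y\in T\}=\{x_p:p\in\Pi\}$.*

*Proof.* By Proposition 3.1, Lemma A.1 and the Mecke formula, almost surely
$$T(\Pi)=T(\Pi\setminus F)\oplus\bigoplus_{p\in F}L_p\qquad\text{for every finite }F\subset\Pi,$$
as an algebraic direct sum. Suppose that $\tau_y\in T$. Let $\ell_p$ be its component in $L_p$, which does not depend on $F\ni p$.

We first show that at most one $\ell_p$ is non-zero. By the Mecke formula, it suffices to prove the following for a fixed thick space $\mathcal N$. The pairs $(x_1,x_2)$ for which
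$$P_{\mathcal N}\tau_y=P_{\mathcal N}(\ell_1+\ell_2)\tag{3.3}$$
holds for some $y$ and some non-zero $\ell_i\in\operatorname{span}\{\tau^\alpha_{x_i}:|\alpha|\le1\}$ form a null set.

By Lemma A.1, we may restrict to the open set where the derivatives of order at most two at $x_1$ and $x_2$ are independent on $\mathcal N$. Write $\langle\ell_i,g\rangle=b_ig(x_i)+c_i\cdot\nabla g(x_i)$. If $c_i\neq0$, use $(x_i,b_i,c_i)$ as parameters. If $c_i=0$, then $b_i\neq0$, and we use $(x_i,b_i)$. A variation of the parameters changes $\langle\ell_i,g\rangle$ by
$$\dot b_i\,g(x_i)+(\dot c_i+b_i\dot x_i)\cdot\nabla g(x_i)+\nabla^2g(x_i)(\dot x_i,c_i).$$
In either case, this functional vanishes only for the zero variation.

Hence, in each of the four cases, the right-hand side of (3.3) is an immersion of the parameters into $\mathcal N$. It therefore has smooth local left inverses, defined on open subsets of $\mathcal N$. So the pairs in question lie in countably many smooth images of open sets of points $y\in\mathbb R^d$. Such images are null in $\mathbb R^{2d}$.

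It follows that $\tau_y-\ell\in T_\infty:=\bigcap_FT(\Pi\setminus F)$, where $\ell$ belongs to a single $L_p$. By Kolmogorov's zero–one law, $T_\infty$ is deterministic, and hence translation invariant. By Wiener's theorem, it consists of the functions with spectrum in some $\Sigma'\subset\Sigma$. Since $\mathcal N\neq\{0\}$, the set $\Sigma\setminus\Sigma'$ has positive measure. On this set,
$$\omega_1\mathrm e^{-2\pi\mathrm i\omega\cdot y}=P(\omega)\,\mathrm e^{-2\pi\mathrm i\omega\cdot x_p}$$
almost everywhere, for some polynomial $P$. By analyticity this holds for all $\omega$, which forces $y=x_p$. The reverse inclusion is clear. ∎

### 3.3. Small eigenvalues above the threshold

When $\kappa>\theta$, we need $q(\varepsilon)/\varepsilon$ to be integrable at zero.

**Proposition 3.3.** *If $\kappa>\theta$, then $q(\varepsilon)=\mathrm O\big((\log(1/\varepsilon))^{-1-\gamma}\big)$ as $\varepsilon\to0$, where $\gamma=1/(4d)$.*

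*Proof.* Let $\Pi_v$ have intensity $v\,\mathrm dx\,\nu(\mathrm da)$, and let $q(v,\varepsilon)$ be the corresponding function. It decreases in $v$ and increases in $\varepsilon$. Put
$$\Delta(v,\varepsilon)=\int\mathrm E\operatorname{Tr}\big[Q_\varepsilon(\Pi_v)-Q_\varepsilon(\Pi_v\cup(0,a))\big]\,\nu(\mathrm da),$$
where $\operatorname{Tr}G=\int\langle k_y,Gk_y\rangle\,\mathrm dy$ is the operator trace. The operator in brackets lies between $0$ and $1$ and has rank at most $d+1$.

Fix $\theta/\kappa<v_0<v_1<v_2<v_3=1$ and write $u_j(h)=q(v_j,\mathrm e^{-h})$. By Proposition 3.1, $u_0(h)\to0$ as $h\to\infty$. We will improve the rate three times.

*Step 1: choice of an intensity.* Apply the Margulis–Russo formula to $\langle k,Q_\varepsilon k\rangle$, raising the intensity from $v_j$ to $v_{j+1}$ in a bounded box only. As the box increases to $\mathbb R^d$, Fatou's lemma and stationarity give
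$$\int_{v_j}^{v_{j+1}}\Delta(v,\varepsilon)\,\mathrm dv\le q(v_j,\varepsilon).\tag{3.4}$$

Adding the point $(0,a)$ decreases $Q_\varepsilon$ at least as much as adding the single vector $\tau_0$. By (3.1), the latter decrease has trace
$$-\varepsilon\,\frac{\partial}{\partial\varepsilon}\log\big(1+\varepsilon^{-1}\langle\tau_0,Q_\varepsilon\tau_0\rangle\big).$$
Let $Q=Q_{\mathrm e^{-3h}}(\Pi_v)$ and $\phi(y)=\langle\tau_y,Q\tau_y\rangle$. If $\phi(0)>\mathrm e^{-h}$, the logarithm is at least $2h$ at $\varepsilon=\mathrm e^{-3h}$. At $\varepsilon=\mathrm e^{-h}$ it is at most $h+C$. Hence, for large $h$,
$$\int_{\mathrm e^{-3h}}^{\mathrm e^{-h}}\Delta(v,\varepsilon)\,\frac{\mathrm d\varepsilon}{\varepsilon}\ge\frac{\rho h}2\,\mathrm P(\phi(0)>\mathrm e^{-h}).$$
Together with (3.4), this shows that some $v\in[v_j,v_{j+1}]$ satisfies
$$\mathrm P(\phi(0)>\mathrm e^{-h})+\Delta(v,\mathrm e^{-3h})\le Cu_j(h).\tag{3.5}$$
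Fix such a $v$, and write $q_*=q(v,\mathrm e^{-3h})\ge u_{j+1}(3h)$.

*Step 2: the local trace.* Lemma A.2 applies to $\phi$; let $l=ch$ be the side length given there. Let $B$ be a cube whose side $L\le h^2$ is a multiple of $l$, and put $M=\int_B\langle k_y,Qk_y\rangle\,\mathrm dy$. Then $\mathrm E[M]=L^dq_*$. Adding a point lowers $M$ by an amount in $[0,d+1]$. So the Poincaré inequality and stationarity give
$$\operatorname{Var}M\le(d+1)L^d\,\Delta(v,\mathrm e^{-3h})\le CL^du_j(h).\tag{3.6}$$

Call $B$ *good* if $\phi\le\mathrm e^{-h}$ on at least half of each of its $(L/l)^d$ subcubes of side $l$. By (3.5) and Markov's inequality, the probability $\beta$ that $B$ is not good is at most $C(L/l)^du_j(h)$.

On a good cube, $\phi\le C\mathrm e^{-ch}$ by Lemma A.2. For $y\in B$, let $\bar k_y$ be the average of $k_{y'}$ over the segment that crosses $B$ through $y$ in direction $e_1$. Then
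$$\|\bar k_y\|^2=\int_\Sigma\Big(\frac{\sin\pi L\omega_1}{\pi L\omega_1}\Big)^2\mathrm d\omega\le\frac CL,\qquad \|Q^{1/2}(k_y-\bar k_y)\|\le L\sup_B\phi^{1/2}.$$
Thus $M\le CL^{d-1}$ on a good cube, for large $h$. By the Cauchy–Schwarz inequality,
$$q_*\le \frac CL+\beta^{1/2}\big(q_*+L^{-d}(\operatorname{Var}M)^{1/2}\big).$$
If $(L/l)^du_j(h)\to0$, then $\beta\le1/4$ for large $h$, and (3.6) yields
$$u_{j+1}(3h)\le \frac CL+Ch^{-d/2}u_j(h).\tag{3.7}$$

*Step 3: iteration.* With $L=l$, (3.7) gives $u_1(h)=\mathrm O(h^{-1/2})$. We may then take $L$ of order $h^{1+\gamma}$, because $(L/l)^d=\mathrm O(h^{1/4})$. Two more applications give $u_2(h)=\mathrm O(h^{-1})$ and $u_3(h)=\mathrm O(h^{-1-\gamma})$. ∎

## 4. Recovery of the noise

### 4.1. Observation in white noise

Let $\dot W$ be a Gaussian white noise on $\mathbb R^d$ and let $\zeta$ be uniform on $\mathbb R^d/\mathbb Z^d$, with $\Pi$, $\dot W$ and $\zeta$ independent. Put
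$$Y(y)=\Lambda(k_y),\qquad W(y)=\dot W(k_y),\qquad W_\varepsilon(y)=\dot W(Q_\varepsilon k_y),\qquad \xi_t=\sqrt t\,Y+\dot W .$$
The integral defining $W_\varepsilon$ is taken conditionally on $\Pi$. Note that $\sigma(Y)=\sigma(X)$.

By a *field* we mean a square-integrable random field that is jointly stationary with $(\Pi,\dot W,\zeta)$ and whose spectral measure is carried by $\Sigma$. Fields are taken in their smooth versions. We write
$$(U,U')=\mathrm E[U(0)U'(0)],\qquad \|U\|_*^2=(U,U),\qquad \mathcal E(U)=\mathrm E\sum_{x_p\in B_1}\sum_{\alpha\in\mathcal A(a_p)}(\partial^\alpha U(x_p))^2 .$$
We have $\|W_\varepsilon\|_*^2\le q(\varepsilon)$, with equality for $\varepsilon=0$. Moreover, $\|W_\varepsilon-W_0\|_*\to0$ as $\varepsilon\to0$.

Next we quantize the noise at scale $\eta=2^{-n}$. A *cell* is the product of a cube of the grid $\zeta+\eta\mathbb Z^d$ with either the atoms or the non-atoms of $\nu$ in a dyadic interval of length $\eta$. Let $\mathcal G_n$ be generated by $\zeta$ and the numbers of points in all cells. Let $\Gamma_z$ record these numbers over the unit cube $\zeta+z+B_1$, for $z\in\mathbb Z^d$.

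Given $\zeta$, the $\Gamma_z$ are independent with a common entropy $H_n$. Up to a bounded term, $H_n$ is $\rho$ times the entropy of the cell of one point. By Rényi [12], the $2^{-n}$-quantization of a square-integrable mixture of a discrete and an absolutely continuous law has entropy $(w+\mathrm o(1))\,n\log2$, where $w$ is the weight of the latter. Therefore
$$H_n=(\kappa+\mathrm o(1))\,n\log2 .\tag{4.1}$$

Define the fields $R_t=\mathrm E[W\mid\xi_t]$ and $R_t^n=\mathrm E[W\mid\xi_t,\mathcal G_n]$, and let $r(t)=\|R_t\|_*^2$ and $r_n(t)=\|R^n_t\|_*^2$. Then
$$r\le r_n\le r_{n+1}\le\theta,\qquad (R^n_t,W)=r_n(t),\qquad\|R_t^n-R_t\|_*^2=r_n(t)-r(t).$$
Since $\xi_t(k_y)=\sqrt t\,Y(y)+W(y)$, we also have
$$\theta-r(t)=t\,m(t),\qquad \theta-r_n(t)=t\,m_n(t).\tag{4.2}$$
Here $m(t)$ and $m_n(t)$ are the mean square errors in estimating $Y(0)$ from $\xi_t$ and from $(\xi_t,\mathcal G_n)$, respectively.

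Clearly $m(t)\le C$. Let $(\hat x,\hat a)$ denote the lower corner of the cell of $(x,a)$. Replacing $a\,k(x)$ by $\hat a\,k(\hat x)$ in the integral defining $Y(0)$ gives a $\mathcal G_n$-measurable estimate. Since $x-\hat x$ is uniform on $[0,\eta)^d$,
$$m_n(t)\le\mathrm E\iint\big(a\,k(x)-\hat a\,k(\hat x)\big)^2\,\mathrm dx\,\nu(\mathrm da)\le C4^{-n}.\tag{4.3}$$

Below, $\mathrm H$ denotes entropy and $\mathrm I$ mutual information.

**Lemma 4.1.** *For every $n$,*
$$H_n-\mathrm H(\Gamma_0\mid Y,\zeta)\le\frac12\int_0^\infty\big(r_n(t)-r(t)\big)\frac{\mathrm dt}{t}\le H_n .$$

*Proof.* For a square-integrable Hilbert space valued signal $V$ and an independent white noise,
$$\mathrm I(V;\sqrt t\,V+\dot W)=\frac12\int_0^t\mathrm E\big\|V-\mathrm E[V\mid\sqrt s\,V+\dot W]\big\|^2\,\mathrm ds ;$$
see [7] and Zakai [19]. Condition on $\zeta$. Let $B$ be a cube made of $N^d$ unit cubes of the grid, and let $\Gamma_B$ be their labels.

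Apply the formula to $V=Y|_B$, first unconditionally and then given $\Gamma_B$. The difference of the left-hand sides is $\mathrm I(\Gamma_B;\xi_t|_B)$. By stationarity and martingale convergence, the two estimation errors, divided by $N^d$, tend boundedly to $m(s)$ and $m_n(s)$. Thus, by (4.2),
$$\lim_{N\to\infty}N^{-d}\,\mathrm I(\Gamma_B;\xi_t|_B)=\frac12\int_0^t\big(r_n(s)-r(s)\big)\frac{\mathrm ds}s .$$
The left-hand side is at most $H_n$. By subadditivity of conditional entropy and martingale convergence, it is at least $H_n-\mathrm H(\Gamma_0\mid\xi_t,\zeta)$.

Finally, $t^{-1/2}\xi_t\to Y$ on test functions. Lower semicontinuity of mutual information gives $\limsup_{t\to\infty}\mathrm H(\Gamma_0\mid\xi_t,\zeta)\le\mathrm H(\Gamma_0\mid Y,\zeta)$, which completes the proof. ∎

The next lemma says that the tangential part of $W$ cannot be estimated, because it can be imitated by moving the points.

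**Lemma 4.2.** *We have $\lim_{n\to\infty}\limsup_{t\to\infty}\mathcal E(R_t^n)=0$. If $\nu$ is regular, then for large $n$,*
$$\mathcal E(R^n_t)\le C\big(\eta^2+(\eta\sqrt t)^{-1/2}\big),\qquad\eta=2^{-n}.$$

*Proof.* Given $\mathcal G_n$, and after a random labeling within cells, the points are independent. Each has the normalized intensity of its cell as its law. Fix one point $u=(x,a)$ and $\alpha\in\mathcal A(a)$, and condition also on all other points. Observing $\xi_t$ is then equivalent to observing $\xi=\sqrt t\,ak_x+\dot W$.

For $0<s\le1$, define
$$u'=(x',a')=\begin{cases}\big(x+se_i/(a\sqrt t),\,a\big),&\alpha=e_i,\\ \big(x,\,a+s/\sqrt t\big),&\alpha=0.\end{cases}$$
By Taylor's formula, $w:=\sqrt t\,(a'k_{x'}-ak_x)$ satisfies
$$\|w\|\le Cs,\qquad\|w-s\tau^\alpha_x\|\le Cs\min\{1,s/(|a|\sqrt t)\}.$$
Let $\delta$ be the total variation distance between the laws of $u$ and $u'$. For any measurable $F$ with $|F|\le1$, the Cameron–Martin formula gives
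$$\big|\mathrm E\big[F(\xi)\big(\mathrm e^{\dot W(w)-\|w\|^2/2}-1\big)\big]\big|\le2\delta .$$
The factor multiplying $F(\xi)$ differs from $\dot W(w)$ by at most $Cs^2$ in $L^1$. Dividing by $s$, we obtain
$$\mathrm E\big|\mathrm E[\partial^\alpha W(x)\mid\xi]\big|\le Cs+\frac{2\delta}s+C\,\mathrm E\min\{1,s/(|a|\sqrt t)\}.\tag{4.4}$$

For fixed $s$ and a fixed cell, $\delta\to0$ as $t\to\infty$, by continuity of translations in $L^1$. Since $s$ is arbitrary, the left-hand side of (4.4) tends to zero. If $\nu$ is regular and $n$ is large, then $\delta\le Cs/(\eta\sqrt t)$ for every cell. Letting $s\to0$ bounds the left-hand side by $C/(\eta\sqrt t)$.

By Jensen's inequality, these bounds persist when we remove the conditioning on the other points. The inequality $\mathrm E[V^2]\le\mathrm E[|V|]^{1/2}\,\mathrm E[|V|^3]^{1/2}$ and the Gaussian moments of $W$ turn them into bounds on the second moment of $\mathrm E[\partial^\alpha W(x)\mid\xi_t,\mathcal G_n]$.

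It remains to compare this variable with $\partial^\alpha R^n_t(x)$. Since $\hat x$ is $\mathcal G_n$-measurable, each of the two differs from $\partial^\alpha R_t^n(\hat x)$ by at most
$$C\eta\,\mathrm E\big[\sup\|\nabla^{|\alpha|+1}W\|\,\big|\,\xi_t,\mathcal G_n\big],$$
where the supremum is over the cube of the cell. Given $\mathcal G_n$, this has second moment at most $C\eta^2$, because $W$ is independent of $\mathcal G_n$. Summing over the points in $\zeta+B_1$ and using dominated convergence proves both claims. ∎

**Lemma 4.3.** *For every field $U$ and every $\varepsilon>0$,*
$$|(U,W-W_\varepsilon)|\le\big(\kappa\,\mathcal E(U)/\varepsilon\big)^{1/2}.$$

*Proof.* For smooth $g$, let $jg$ be the sequence $(\partial^\alpha g(x_p))$, indexed by $p\in\Pi$ and $\alpha\in\mathcal A(a_p)$. Since $\mathfrak s(Q_\varepsilon g)\le\varepsilon\|g\|^2$, the map $g\mapsto\varepsilon^{-1}jQ_\varepsilon g$ from $\mathcal H$ to $\ell^2$ has norm at most $\varepsilon^{-1/2}$. Let $\Theta$ be its adjoint. Then $\Theta jk=(1-Q_\varepsilon)k$.

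Put $D(\varphi)=\dot W(\Theta j\varphi)$. For Schwartz functions $\varphi$,
$$D(\varphi)=\sum_{p,\alpha}c_{p,\alpha}\,\partial^\alpha\varphi(x_p),\qquad c_{p,\alpha}=\varepsilon^{-1}\dot W(Q_\varepsilon\tau^\alpha_{x_p}).$$
Given $\Pi$, each $c_{p,\alpha}$ is centered Gaussian with variance at most $1/\varepsilon$. For smooth $\varphi$ we have $\mathrm E[D(\varphi)^2]\le\rho\varepsilon^{-1}(\|\varphi\|^2+\|\nabla\varphi\|^2)$, and $D(k)=W(0)-W_\varepsilon(0)$. The claim follows from Lemma A.3 and the Cauchy–Schwarz inequality. ∎

### 4.2. Below the threshold

*Proof of Theorem 2.1(i).* We recover, in turn, the normal space, the positions and the sizes.

*The normal space.* By Lemma 4.1 and (4.1)–(4.3),
$$\int_1^{4^n}(\theta-r(t))\frac{\mathrm dt}t\le C+2H_n=(\kappa+\mathrm o(1))\log4^n .$$
Hence
$$\limsup_{t\to\infty}r(t)\ge\theta-\kappa.\tag{4.5}$$

By Lemma 4.2, we can let $n=n(t)\to\infty$ so slowly that $\mathcal E(R_t^n)\to0$. By Lemma 4.3,
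$$|(R_t^n,W-W_0)|\le\big(\kappa\,\mathcal E(R_t^n)/\varepsilon\big)^{1/2}+\theta^{1/2}\|W_\varepsilon-W_0\|_* .$$
Letting $t\to\infty$ and then $\varepsilon\to0$ shows that $(R^n_t,W_0)=r_n(t)+\mathrm o(1)$. By Proposition 3.1, $\|W_0\|_*^2=\theta-\kappa$. Therefore
$$\|R^n_t-W_0\|_*^2+\|R_t^n-R_t\|_*^2=\theta-\kappa-r(t)+\mathrm o(1).$$
By (4.5), both terms on the left tend to zero along a sequence $t\to\infty$. Thus $R_t\to W_0$ along this sequence, and $W_0$ is a function of $(Y,\dot W)$.

Since $\dot W$ is independent of $\Pi$, it follows that
$$\langle k_y,P_{\mathcal N}k_{y'}\rangle=\mathrm E[W_0(y)W(y')\mid\Pi]$$
is $\sigma(Y)$-measurable for all $y,y'$.

*The positions.* Differentiating, we find that the continuous function $y\mapsto\|P_{\mathcal N}\tau_y\|^2$ is $\sigma(Y)$-measurable. By Proposition 3.2, its zero set is $\{x_p:p\in\Pi\}$.

*The sizes.* Apply Proposition 3.1 with $\mathcal A(a)=\{0\}$, noting that $\rho\le\kappa<\theta$. Together with Lemma A.1 and the Mecke formula, it shows that each $p$ admits a function $g_p\in\mathcal H$ that equals $1$ at $x_p$ and $0$ at all other positions. Choose the one of least norm. It depends only on the positions, and does so equivariantly.

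Given the positions, the sizes are independent with a common mean $\bar a$ and finite variance. For $K>0$, the series
$$U(y)=\sum_p(a_p-\bar a)\,1_{\{\|g_p\|\le K\}}\,g_p(y)$$
therefore defines a field, and $U(x_p)=(a_p-\bar a)1_{\{\|g_p\|\le K\}}$.

Put $b_p=\mathrm E[a_p\mid Y]$ and
$$D(\varphi)=\Lambda(\varphi)-\mathrm E[\Lambda(\varphi)\mid Y]=\sum_p(a_p-b_p)\varphi(x_p).$$
Then $\mathrm E[D(\varphi)^2]\le C\|\varphi\|^2$ and $D(k)=0$. By Lemma A.3,
$$0=\mathrm E\sum_{x_p\in B_1}(a_p-b_p)(a_p-\bar a)1_{\{\|g_p\|\le K\}}=\mathrm E\sum_{x_p\in B_1}(a_p-b_p)^2\,1_{\{\|g_p\|\le K\}} .$$
Letting $K\to\infty$ gives $a_p=b_p$ for all $p$. Thus $\Pi$ is $\sigma(Y)$-measurable. ∎

### 4.3. Above the threshold

*Proof of Theorem 2.1(ii).* Recall that $\nu$ may be assumed regular. Choose $b>1$ with $b\theta<\kappa$, and put $t_n=4^{bn}$. By (4.2), $r_n(t)-r(t)\le\min\{\theta,Ct\}$. Hence
$$\int_0^{t_n}\big(r_n(t)-r(t)\big)\frac{\mathrm dt}t\le \theta\log t_n+C.\tag{4.6}$$

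For $t\ge t_n$, choose $i\ge n$ with $t_i\le t<t_{i+1}$. Then $2^{-i}\le2t^{-1/(2b)}$ and $2^{-i}\sqrt t\ge t^{(b-1)/(2b)}$. So for large $n$, Lemma 4.2 gives $\mathcal E(R_t^i)\le Ct^{-3c}$, where $c>0$ depends only on $b$. By Lemma 4.3,
$$r_i(t)=(R^i_t,W)\le\big(r_i(t)\,q(\varepsilon)\big)^{1/2}+\big(\kappa\,\mathcal E(R^i_t)/\varepsilon\big)^{1/2}.$$
Taking $\varepsilon=t^{-c}$, we obtain
$$r_n(t)\le r_i(t)\le q(t^{-c})+Ct^{-c}.$$
By Proposition 3.3, the integral $\int_{t_n}^\infty r_n(t)\,\mathrm dt/t$ is therefore bounded in $n$.

Combining this with (4.6), Lemma 4.1 and (4.1) yields
$$\mathrm H(\Gamma_0\mid Y,\zeta)\ge(\kappa-b\theta+\mathrm o(1))\,n\log2 .$$
The right-hand side is positive for large $n$. If $X$ were invertible, the left-hand side would vanish for every $n$. ∎

## Appendix

We collect here three lemmas used above. The first two are deterministic.

**Lemma A.1.** *Let $\mathcal M\subset\mathcal H$ be thick, and let $m,r\ge1$. For almost every $(x_1,\dots,x_m)$, the functionals $g\mapsto\partial^\alpha g(x_i)$, with $|\alpha|\le r$ and $1\le i\le m$, are linearly independent on $\mathcal M$.*

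*Proof.* If $\mathcal M'\subset\mathcal M$ is a closed subspace of finite codimension, then
$$\int\big(\|P_{\mathcal M}k_y\|^2-\|P_{\mathcal M'}k_y\|^2\big)\,\mathrm dy=\operatorname{codim}\mathcal M'.\tag{A.1}$$
So $\mathcal M'$ is thick. By induction and Fubini's theorem, it suffices to treat $m=1$.

The Gram determinant of the functionals is analytic in $x$. If the claim fails, it vanishes identically. On an open set where the Gram matrix has maximal rank, there is then a non-zero differential operator $\mathcal L$ with analytic coefficients that annihilates $\mathcal M$. Let $r'$ be its order, and choose a point $x_0$ where its principal part is non-zero.

That principal part maps the homogeneous polynomials of degree $j+r'$ onto those of degree $j$, since its adjoint is multiplication by a non-zero polynomial. By triangularity, $\mathcal L$ maps the $n$-jets at $x_0$ onto the $(n-r')$-jets. The $n$-jets of $\mathcal M$ lie in the kernel of this map, so they span a space of dimension $\mathrm O(n^{d-1})$.

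Let $\mathcal M_n$ consist of the functions in $\mathcal M$ whose $n$-jet at $x_0$ vanishes. By Taylor's formula, each $g\in\mathcal M_n$ with $\|g\|\le1$ satisfies
$$|g(y)|\le C\,\frac{(C|y-x_0|)^{n+1}}{(n+1)!}\le C\mathrm e^{-n}\qquad\text{for }|y-x_0|\le cn .$$
Now (A.1) gives $\int_{|y-x_0|\le cn}\|P_{\mathcal M}k_y\|^2\,\mathrm dy=\mathrm O(n^{d-1})$, which contradicts thickness. ∎

**Lemma A.2.** *Suppose that the directional derivatives of order $j$ of $\phi$ are bounded by $C_0^{j+1}$ for all $j\ge0$. There are $c,C>0$, depending only on $C_0$ and $d$, such that the following holds for large $h$. If $|\phi|\le\mathrm e^{-h}$ on at least half of a cube of side $ch$, then $|\phi|\le C\mathrm e^{-ch}$ on the whole cube.*

*Proof.* Let $n=\lfloor h/\log(8d\mathrm e)\rfloor$, and let $P$ be the Taylor polynomial of $\phi$ of degree $n$ at the center of the cube. If $c$ is small, then $|\phi-P|\le C(8d\mathrm e)^{-n}$ on the cube. Hence $|P|\le C(8d\mathrm e)^{-n}$ on half of it.

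The inequality of Brudnyi and Ganzburg [3] states that
$$\sup_B|P|\le\big(4d\,|B|/|B'|\big)^n\sup_{B'}|P|$$
for every convex body $B$ and every measurable $B'\subset B$ of positive measure. It gives $|P|\le C\mathrm e^{-n}$ on the cube, and the claim follows. ∎

**Lemma A.3.** *Let $U$ be a field, and let*
$$D(\varphi)=\sum_p\sum_{|\alpha|\le1}c_{p,\alpha}\,\partial^\alpha\varphi(x_p)$$
*be a random tempered distribution, with coefficients jointly stationary with $U$. Assume that $\sum_{x_p\in B_1}\sum_\alpha|c_{p,\alpha}|$ is square-integrable, and that $\mathrm E[D(\varphi)^2]\le C(\|\varphi\|^2+\|\nabla\varphi\|^2)$. Define $D(k)$ by continuity. Then*
$$\mathrm E[U(0)D(k)]=\mathrm E\sum_{x_p\in B_1}\sum_\alpha c_{p,\alpha}\,\partial^\alpha U(x_p).$$

*Proof.* Choose an even real Schwartz function $\chi$ with $\hat\chi=1$ near the closure of $\Sigma$. Let $\mathsf P$ be the spectral projection for the set $\Sigma$ of the translation group acting on square-integrable random variables.

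The bounded map $D$ intertwines translations, and hence spectral projections. Thus $\mathsf PD(\chi)=D(k)$. Since $\mathsf PU(0)=U(0)$, we get $\mathrm E[U(0)D(k)]=\mathrm E[U(0)D(\chi)]$. By stationarity, the last expectation equals
$$\mathrm E\sum_{x_p\in B_1}\sum_\alpha c_{p,\alpha}\int U(x_p-y)\,\partial^\alpha\chi(y)\,\mathrm dy ,$$
where absolute convergence follows from the Cauchy–Schwarz inequality. Since $U*\chi=U$, the integral is $\partial^\alpha U(x_p)$. ∎
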